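\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,float}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Main Question}

\newcommand{\s}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}
\newcommand{\tildeopt}{\widetilde{\opt}}
\newcommand{\eq}{\textnormal{\textsc{Eq}}}
\newcommand{\bpoa}{\textnormal{\textsc{B-PoA}}}
\newcommand{\self}{\mathsf{SELF}}
\newcommand{\other}{\mathsf{OTHER}}
\newcommand{\blind}{\mathsf{BLIND}}
\allowdisplaybreaks

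\begin{document}
\title{Tight Price of Anarchy Bounds for Simple Auctions\\ with Interdependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how efficient simultaneous item auctions can be when unit-demand agents have \emph{interdependent values (IDV)} and independent signals. Eden, Feldman, Talgam-Cohen and Zviran bounded the Bayesian price of anarchy (PoA) of one such auction by $O(d\max\{\gamma,c\}^2)$. Here $\gamma$ measures how unevenly a signal affects the other agents, $c$ measures the violation of single-crossing, and $d$ measures the asymmetry of information. Their bound also needs submodularity in the signals, no overbidding, and at least as many agents as items.

We show that a bound on $\gamma$ alone suffices. If each item is sold in a first-price auction with a suitable probability, and is otherwise given to a random agent, then the PoA is at most $\frac{e}{e-1}\gamma+O(1)$ for any numbers of agents and items. A deterministic simultaneous auction achieves the same bound. This answers the question of Eden et al.\ on markets with extreme information asymmetry. The bound is optimal up to the additive constant: no mechanism with finite action sets, simple or not, guarantees a ratio below $\frac{e}{e-1}\gamma$. We also show that the PoA of the auction of Eden et al.\ is $\Theta(d\gamma)$.
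\end{abstract}

\section{Introduction}\label{sec:intro}

We consider the sale of $m$ different items to $n$ unit-demand agents through \emph{simultaneous item auctions}, in which every item has its own auction and the auctions do not communicate. The objective is social welfare. Such auctions are easy to run but are not truthful, so they are judged by their \emph{Bayesian price of anarchy} (\bpoa), the worst ratio of optimal to equilibrium welfare. For independent private values the standard formats have constant \bpoa\ \cite{CKS,ST,FFGL}. For arbitrarily correlated values it can grow polynomially with the market \cite{BR,FFGL}.

The \emph{interdependent values (IDV)} model \cite{MW} describes a structured kind of correlation. Each agent observes a private signal about each item, and her value for the item depends on what everyone has observed.

\begin{example}[Surveyed tracts]\label{ex:tracts}
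There are $m$ oil tracts and $n$ firms, each with one drilling rig. Only firm~$1$ has surveyed the area, and it knows the amount of oil $s_{1\ell}$ in every tract $\ell$. Tract $\ell$ is worth $w_i s_{1\ell}$ to firm $i$, where $w_i\in[1,\gamma]$ is the firm's profit margin.
\end{example}

Eden, Feldman, Talgam-Cohen and Zviran \cite{EFTZ} gave the first PoA guarantee for multiple items in this model, and we know of no later improvement. They call valuations \emph{$\gamma$-heterogeneous} if the effects of an agent's signal on any two other agents are within a factor $\gamma$ of each other. Their main result \cite[Theorem~4.7]{EFTZ} is that \emph{simultaneous privatized second-price auctions} have
\[
\bpoa=O\big(d\max\{\gamma,c\}^2\big)
\]
for $\gamma$-heterogeneous valuations and independent signals, under five further assumptions:
\begin{enumerate}
\item $n\ge m$;
\item the valuations are $c$-single-crossing;
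\item the valuations are submodular in the signals;
\item the agents do not overbid;
\item the optimal welfare falls by a factor of at most $d$ when each value is computed without the one outside signal that matters most to it.
\end{enumerate}
The last assumption is called \emph{limited knowledge asymmetry}. It fails in Example~\ref{ex:tracts}, where $d$ can be as large as $m$. Eden et al.\ leave open whether any simple mechanism does well in such markets. More generally, one may ask:

\begin{question*}
What is the best \bpoa\ that a simultaneous item auction can achieve for $\gamma$-heterogeneous valuations, with none of these five assumptions?
\end{question*}

\subsection{Challenges}

The main obstacle is hoarding by an informed agent. She can use only one item, yet she may win all of them, and do so exactly when they are valuable. Second-price auctions allow this because winning can be free \cite[Proposition~4.6]{EFTZ}. One might expect first-price payments to prevent it, but they do not. An agent who knows that the items are valuable, without knowing which is best, will pay for all of them as insurance.

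\begin{proposition}\label{prop:fpa}
For every $n=m\ge2$ there is a setting with common values (so $\gamma=c=1$) and independent signals in which every Bayes-Nash equilibrium of simultaneous first-price auctions has welfare at most $\frac{6}{m+1}$ times the optimum.
\end{proposition}

The proof is in Appendix~\ref{appx:intro}. Two more obstacles come from dropping the first two assumptions. When $m\gg n$, it may be that nobody knows which $n$ items are worth having. Without single-crossing, an item may be valuable to everyone except the agent whose signal makes it so.

\subsection{Our Results}

Throughout the paper,
\[
\alpha=1-\frac1e,\qquad \Gamma=\frac{n\gamma}{n+\gamma-2}.
\]
For $n\ge2$ and $\gamma\ge1$ we have $1\le\Gamma\le\min\{n,\max\{\gamma,2\}\}$. In particular, $\Gamma\le\gamma$ when $\gamma\ge2$.

\paragraph{Lottery Auctions.}
Our auction collects a monetary bid for each item. Independently for each item, it runs a first-price auction with probability $q$, and otherwise gives the item to a uniformly random agent. For a suitable $q$ we prove
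\[
\bpoa\le \frac{e}{e-1}\,\Gamma+2.51
\]
with none of the five assumptions (Theorem~\ref{thm:main}). The choice $q=2/5$ needs no knowledge of the valuations, the prior or $\gamma$, and gives $4\Gamma$. A deterministic simultaneous auction has the same guarantees (Theorem~\ref{thm:det}). If the auctions share their randomness, the bound improves to $\Gamma+\frac{e}{e-1}$ for $n\ge m$. It also improves to $\frac{e}{e-1}(\Gamma+1)$ in general, and this bound extends to valuations that are submodular in the items (Theorem~\ref{thm:shared}).

\paragraph{Privatized Auctions.}
For the auction of Eden et al.\ we prove $\bpoa\le(2\gamma+3)d$, without single-crossing or submodularity. A lower bound of $d\gamma/5$ holds under all of their assumptions (Theorem~\ref{thm:priv}). So the factor $d$ cannot be removed without changing the auction.

\paragraph{Arbitrary Mechanisms.}
Every mechanism with finite action sets has \bpoa\ at least $\frac{e}{e-1}\gamma$, even if it is centralized, randomized and knows the prior (Theorem~\ref{thm:lb}). Hence the answer to the main question is $\frac{e}{e-1}\gamma+O(1)$. For given $n$ and $m$ the answer is $\Theta(\min\{n,\gamma\})$, and here the lower bound holds for the \emph{best} equilibrium of every mechanism (Theorem~\ref{thm:pos}).

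We do not determine the additive constant. We also note that the exact equilibria in Theorem~\ref{thm:lb} involve agents whose values do not depend on their own signals. Under single-crossing, the theorem gives the same bound for approximate equilibria of all finite mechanisms, and for exact equilibria of a class of auctions that includes ours and that of \cite{EFTZ}. Theorem~\ref{thm:main} holds for approximate equilibria too.

\subsection{Related Work}

\paragraph{Simultaneous Auctions.}
The PoA of item bidding was first studied in \cite{CKS}; see \cite{RST} for a survey. We use two standard tools: sampling the other agents' types to choose a deviation \cite{CKS,R15,ST}, and the random first-price bid of Syrgkanis and Tardos \cite{ST}. Roughgarden \cite{R14} proved lower bounds for approximate equilibria of all simple mechanisms, using communication complexity.

\paragraph{Equilibria with Interdependent Values.}
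The closest work is \cite{EFTZ}. From it we take the model, privatized values, the split of welfare into $\self$ and $\other$, and the comparison of values by raising one signal at a time. That paper also proves a lower bound of $\tilde\Omega(\log n)$ for $m=n^2$ and $\gamma=1$. Its argument uses no-overbidding to limit the number of items that an agent can receive, so it does not apply to our lottery. Durvasula and Roughgarden \cite{DR} recently bounded the PoA of bilateral trade with IDV. They too compare with a private-values market in which signals are pessimistic.

\paragraph{Truthful Mechanisms with Interdependent Values.}
Welfare approximation without single-crossing is studied in \cite{EFFG,EFFGK}, and Feldman \cite{F26} recently obtained tight single-item bounds. These guarantees concern the truthful equilibrium. Theorem~\ref{thm:pos} adapts the product valuations that \cite{EFFG} used against ex-post truthful mechanisms. We make them $\gamma$-heterogeneous and treat all Bayes-Nash equilibria.

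\paragraph{Lotteries.}
Bergemann, Brooks and Morris \cite{BBM} use random allocation against the winner's curse, for revenue from one common-value item. That random allocation gives a $1-1/e$ fraction of the optimum for identical submodular valuations is well known \cite{V08}. Our deterministic auction uses a jointly controlled lottery \cite{AMS}, a device that Walsh \cite{W23} applied to derandomize mechanisms.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Problem Setting}

There are $n\ge2$ agents and $m\ge1$ items. Agent $i$ observes $\s_i=(s_{i1},\dots,s_{im})$, where $s_{i\ell}$ lies in an interval of $\mathbb{R}_{\ge0}$ that contains $0$ (possibly $\{0\}$). The vectors $\s_i\sim F_i$ are independent across agents. The coordinates of one vector may be correlated.

The value $v_{i\ell}(\s)\ge0$ of agent $i$ for item $\ell$ is a publicly known, weakly increasing function of $(s_{1\ell},\dots,s_{n\ell})$. Unlike \cite{EFTZ}, we do not require it to be strictly increasing in $s_{i\ell}$. Agents are unit-demand: $v_i(T;\s)=\max_{\ell\in T}v_{i\ell}(\s)$, and the empty set has value $0$. We write $\opt$ for the expected value of a maximum-weight matching, and assume that it is finite. All functions and selections are measurable.

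\begin{definition}[\cite{EFTZ}]\label{def:gamma}
The valuations are \emph{$\gamma$-heterogeneous}, for $\gamma\ge1$, if for every item $\ell$, agent $k$, agents $j,j'\ne k$, profile $\s$, and profile $\s'$ obtained from $\s$ by raising $s_{k\ell}$,
\[
\gamma\big(v_{j\ell}(\s')-v_{j\ell}(\s)\big)\ge v_{j'\ell}(\s')-v_{j'\ell}(\s).
\]
\end{definition}

The valuations are \emph{$c$-single-crossing} ($c$-SC) if this inequality holds for $j=k$ with $c$ in place of $\gamma$. SC means $1$-SC. They are \emph{submodular in the signals} if the effect of $s_{i\ell}$ on $v_{i\ell}$ weakly decreases as the other signals grow. Our upper bounds use neither property.

\paragraph{Privatized and Truncated Values.}
Following \cite{EFTZ}, the \emph{privatized} and \emph{truncated} values are
\[
\hat v_{i\ell}(\s_i)=v_{i\ell}(\s_i,\zero_{-i}),\qquad
\tilde v_{i\ell}(\s)=\min_{j\ne i}v_{i\ell}(\zero_j,\s_{-j}).
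\]
Let $\tildeopt$ be the expected optimal welfare for the truncated values. Limited knowledge asymmetry is the condition $\opt\le d\cdot\tildeopt$.

\subsection{Mechanisms}

A mechanism collects one action from each agent and outputs, possibly at random, disjoint bundles $X_1,\dots,X_n$ and payments. Utility is value minus payment. A mechanism is \emph{finite} if its action sets are finite.

A mechanism is \emph{score-based} if each item either stays unsold or goes to the agent with the highest score for it. An agent's score may depend only on her own action and on the mechanism's coins, and ties are broken in a fixed order. Payments are unrestricted. Simultaneous first-price, second-price and all-pay auctions with monetary bids are score-based. So are the auction of Figure~\ref{fig:auction} and the privatized auction of Section~\ref{sec:priv}.

\subsection{Price of Anarchy Background}

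A strategy $\sigma_i$ maps $\s_i$ to a distribution over actions. For a profile $\sigma$, let $U_i(\sigma)$ be the expected utility of agent $i$, and let $\eq(\sigma)$ be the expected welfare. We consider only profiles with finite expected payments, so $\eq(\sigma)$ equals $\sum_iU_i(\sigma)$ plus the expected revenue. The profile is an \emph{$\epsilon$-BNE} if its total regret satisfies
\[
\sum_i\sup_{\sigma_i'}\big(U_i(\sigma_i',\sigma_{-i})-U_i(\sigma)\big)\le\epsilon\cdot\opt .
\]
A \emph{Bayes-Nash equilibrium} (BNE) is the case $\epsilon=0$. The \bpoa\ is the supremum of $\opt/\eq(\sigma)$ over the settings under consideration and their BNE.

We use the standard sampling argument in the following form.

\begin{lemma}\label{lem:sample}
Fix a strategy profile and a map $O=(O_1,\dots,O_n)$ from signal profiles to disjoint bundles. Let agent $i$ draw a fresh $\bt_{-i}\sim F_{-i}$, and put $T_i=O_i(\s_i,\bt_{-i})$. Then $(\s_i,T_i)$ is distributed as $(\s_i,O_i(\s))$. If $0\le P_{i\ell}\le P_\ell$ are random variables and $P_{i\ell}$ is determined by the actions of the agents other than $i$, then
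\[
\sum_i\E\Big[\sum_{\ell\in T_i}P_{i\ell}\Big]\le\sum_\ell\E[P_\ell].
\]
\end{lemma}

\begin{proof}
By independence of the signals, $(\s_i,\bt_{-i})$ is distributed as $\s$, and $T_i$ is independent of the others' actions. So the left side equals $\sum_\ell\sum_i\Pr[\ell\in O_i(\s)]\,\E[P_{i\ell}]$. For each $\ell$ these probabilities sum to at most $1$.
\end{proof}

\section{Lottery Auctions: A Positive Result}\label{sec:main}

\paragraph{Intuition.}
An agent's value consists of her privatized value and a remainder due to the others' signals. Privatized values are independent and known to their owners, so a first-price auction recovers a constant fraction of them. The remainder is hard to bid on, but it need not reach the right agent. By heterogeneity, a random agent values the item at about a $1/\gamma$ fraction of the remainder or more. A lottery therefore recovers this part, and no bidder can block a lottery.

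\paragraph{Theorem Statement.}
The auction is given in Figure~\ref{fig:auction}. Agents may place any nonnegative bids.

\begin{figure}[H]
\noindent\fbox{\begin{minipage}{0.96\textwidth}
Simultaneous lottery auctions with parameter $q\in(0,1)$\\
\textbf{Input:} A bid $b_{i\ell}\ge0$ of every agent $i$ for every item $\ell$.\\
For every item $\ell$, independently:
\begin{enumerate}
\item With probability $q$, give $\ell$ to its highest bidder and charge her bid. Ties are broken in a fixed order.
\item Otherwise, give $\ell$ to a uniformly random agent and charge nothing.
\end{enumerate}
\end{minipage}}
\caption{Simultaneous lottery auctions.}\label{fig:auction}
\end{figure}

\begin{theorem}[Main result]\label{thm:main}
Consider $n\ge2$ unit-demand agents with $\gamma$-heterogeneous valuations, and any number of items. For $q=\alpha/(\alpha\Gamma+1)$, simultaneous lottery auctions have
\[
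\bpoa\le\frac{\Gamma}{\alpha}+\frac1{\alpha^2}<\frac{e}{e-1}\,\Gamma+2.51 .
\]
For $q=2/5$ they have $\bpoa\le4\Gamma$. In both cases, if $\rho$ is the stated bound, then every $\epsilon$-BNE $\sigma$ satisfies $\eq(\sigma)\ge(1/\rho-\epsilon)\opt$.
\end{theorem}

Let $\mu(\s)$ be an optimal matching for the true values, and let $o_{i\ell}(\s)=v_{i\ell}(\s)-\hat v_{i\ell}(\s_i)\ge0$. Then
\[
\opt=\underbrace{\E\Big[\sum_{(i,\ell)\in\mu(\s)}\hat v_{i\ell}(\s_i)\Big]}_{\self}
+\underbrace{\E\Big[\sum_{(i,\ell)\in\mu(\s)}o_{i\ell}(\s)\Big]}_{\other}.
\]
Let $R$ contain each item independently with probability $(1-q)/n$. Define $L_i(\s)=\E_R[v_i(R;\s)]$, which is what agent $i$ gets from the lottery alone. The theorem follows from two lemmas, proved in Sections~\ref{sub:smooth} and~\ref{sub:other}.

\begin{lemma}\label{lem:self}
Every $\epsilon$-BNE $\sigma$ satisfies
$\eq(\sigma)\ge q\alpha\cdot\self+(1-q)\sum_i\E[L_i(\s)]-\epsilon\cdot\opt$.
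\end{lemma}

\begin{lemma}\label{lem:other}
$\sum_i\E[L_i(\s)]\ge(1-e^{-(1-q)})\cdot\other/\Gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g(t)=t(1-e^{-t})$. The two lemmas give
\[
\eq(\sigma)\ge\big(\min\{q\alpha,\ g(1-q)/\Gamma\}-\epsilon\big)\opt .
\]
The function $g$ is convex on $[0,1]$, since $g''(t)=(2-t)e^{-t}$. Also $g(1)=\alpha$ and $g'(1)=1$. Hence $g(1-q)\ge\alpha-q$. For $q=\alpha/(\alpha\Gamma+1)$, both $q\alpha$ and $(\alpha-q)/\Gamma$ equal $\alpha^2/(\alpha\Gamma+1)$, which proves the first bound. For $q=2/5$ we have $q\alpha>0.252$ and $g(3/5)>0.27$, so the minimum exceeds $1/(4\Gamma)$.
\end{proof}

\subsection{A Smoothness-type Lemma}\label{sub:smooth}

For $a>0$, let $Z(a)$ be the distribution with density $1/(a-z)$ on $[0,\alpha a]$. Let $Z(0)$ be the point mass at $0$. For every $P\ge0$, integration gives \cite{ST}
\begin{equation}\label{eq:st}
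\E_{z\sim Z(a)}\big[(a-z)\,\I_{z>P}\big]=\max\{\alpha a-P,0\}\ge\alpha a-P .
\end{equation}
Write $P_{i\ell}=\max_{j\ne i}b_{j\ell}$ and $P_\ell=\max_jb_{j\ell}$.

\begin{lemma}\label{lem:dev}
Fix $\s$ and $\bb_{-i}$. If agent $i$ bids $z\sim Z(\hat v_{i\ell}(\s_i))$ on item $\ell$ and $0$ on the other items, her expected utility is at least
\[
q\big(\alpha\hat v_{i\ell}(\s_i)-P_{i\ell}\big)+(1-q)L_i(\s).
\]
If she bids $0$ on all items, it is at least $L_i(\s)$.
\end{lemma}

\begin{proof}
She pays nothing for items on which she bids $0$, and her value is at least that of her lottery items. This proves the second statement. For the first, we condition on the coin of item $\ell$.

\textbf{Case 1:} Item $\ell$ is auctioned. If she wins it, her utility is at least $v_{i\ell}(\s)-z\ge\hat v_{i\ell}(\s_i)-z\ge0$. If she does not, her utility is nonnegative. She wins whenever $z>P_{i\ell}$. By \eqref{eq:st}, her conditional expected utility is at least $\alpha\hat v_{i\ell}(\s_i)-P_{i\ell}$.

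\textbf{Case 2:} Item $\ell$ goes to the lottery. She pays nothing. The lottery gives her $\ell$ with probability $1/n\ge(1-q)/n$ and each other item with probability $(1-q)/n$, independently. So her conditional expected utility is at least $L_i(\s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:self}]
Let agent $i$ deviate as follows. She samples $\bt_{-i}\sim F_{-i}$. If she is matched in $\mu(\s_i,\bt_{-i})$, she bids on her matched item as in Lemma~\ref{lem:dev}. Otherwise she bids $0$ everywhere. Summing over the agents and applying Lemmas~\ref{lem:dev} and~\ref{lem:sample},
\[
\sum_iU_i(\sigma)+\epsilon\cdot\opt\ \ge\ q\alpha\cdot\self-q\sum_\ell\E[P_\ell]+(1-q)\sum_i\E[L_i(\s)],
\]
where $P_\ell$ is the highest bid under $\sigma$. The expected revenue under $\sigma$ is exactly $q\sum_\ell\E[P_\ell]$. Adding it to both sides proves the lemma.
\end{proof}

\subsection{Bounding $\other$}\label{sub:other}

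The next lemma replaces single-crossing. Heterogeneity says nothing about the effect of an agent's signal on her own value. But each signal is an own signal for only one agent, so averaging over the agents makes the loss small.

\begin{lemma}\label{lem:spread}
For every agent $i$, item $\ell$ and profile $\s$, we have $\frac1n\sum_jv_{j\ell}(\s)\ge o_{i\ell}(\s)/\Gamma$.
\end{lemma}

\begin{proof}
Move from $(\s_i,\zero_{-i})$ to $\s$ by raising the signals of the agents $k\ne i$, one agent at a time. Let $\Delta_k\ge0$ be the increase of $v_{i\ell}$ in the step of agent $k$. Then $\sum_{k\ne i}\Delta_k=o_{i\ell}(\s)$.

Fix $j\ne i$. The value $v_{j\ell}$ starts nonnegative and does not decrease in step $j$. In every step $k\ne j$ it increases by at least $\Delta_k/\gamma$, by Definition~\ref{def:gamma}. Hence $v_{j\ell}(\s)\ge(o_{i\ell}(\s)-\Delta_j)/\gamma$. Summing over $j\ne i$ and adding $v_{i\ell}(\s)\ge o_{i\ell}(\s)$ gives
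\[
\sum_jv_{j\ell}(\s)\ge\Big(1+\frac{n-2}{\gamma}\Big)o_{i\ell}(\s)=\frac n\Gamma\,o_{i\ell}(\s).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:max}
Let $w_1,\dots,w_n\ge0$ and $t\in[0,1]$. Let $J$ contain each index independently with probability $t/n$. Then $\E[\max_{k\in J}w_k]\ge\frac{1-e^{-t}}{n}\sum_kw_k$, where the empty maximum is $0$.
\end{lemma}

\begin{proof}
The set $J$ is nonempty with probability $1-(1-t/n)^n\ge1-e^{-t}$. Given this event, a uniformly random element of $J$ is uniform in $[n]$ by symmetry. The maximum is at least the weight of that element.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:other}]
Fix $\s$. The matching $\mu(\s)$ uses at most $n$ items, however large $m$ is. Apply Lemma~\ref{lem:max} with $t=1-q$ to the values of agent $j$ for these items, padded with zeros. This gives
\[
L_j(\s)\ge\frac{1-e^{-(1-q)}}{n}\sum_{(i,\ell)\in\mu(\s)}v_{j\ell}(\s).
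\]
Now sum over $j$, apply Lemma~\ref{lem:spread} to each pair $(i,\ell)$, and take expectations.
\end{proof}

\paragraph{Finite Bid Sets.}
Suppose that bids are restricted to the multiples of $\delta>0$ up to the largest value. Rounding $z$ down in Lemma~\ref{lem:dev} replaces $P_{i\ell}$ by $P_{i\ell}+\delta$, so the welfare guarantee loses at most $m\delta$. If the signals have finite support, this game is finite and has a BNE by Nash's theorem.

\subsection{A Deterministic Auction}

The mechanisms of \cite{EFTZ} are deterministic, and ours can be made so. In the \emph{ticket auction} for item $\ell$, agent $i$ submits a bid $b_{i\ell}\ge0$ and a number $r_{i\ell}\in[0,1)$. Let $\theta_\ell$ be the fractional part of $\sum_ir_{i\ell}$. The highest bidder always pays $q$ times her bid, and she gets the item if $\theta_\ell<q$. The interval $[q,1)$ is cut into $n$ equal parts, one for each agent. If $\theta_\ell\ge q$, the owner of its part gets the item.

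\begin{theorem}\label{thm:det}
Theorem~\ref{thm:main} holds for simultaneous ticket auctions.
\end{theorem}

\begin{proof}
Let a deviating agent draw her numbers independently and uniformly. Conditional on all signals, all bids and the others' numbers, $\theta_1,\dots,\theta_m$ are then independent and uniform. Her expected value and payment are the same as in Figure~\ref{fig:auction}, so Lemma~\ref{lem:dev} holds. The revenue is $q\sum_\ell P_\ell$ at every action profile, whatever numbers are submitted. These are the only facts about the auction used in the proof of Lemma~\ref{lem:self}.
\end{proof}

Every BNE of the lottery auctions yields a BNE of the ticket auctions, by letting all agents submit uniform numbers.

\subsection{Shared Randomness and Submodular Valuations}

Suppose now that a single coin decides for all items. With probability $q$ all items are sold by first-price auctions, and otherwise all are given away.

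This version also handles richer valuations. Let $v_i(T;\s)$ be monotone and submodular in $T$, zero for $T=\emptyset$, and weakly increasing in $\s$. Call a bundle $T$ \emph{$\gamma$-heterogeneous} if the functions $v_j(T;\cdot)$ satisfy the inequality of Definition~\ref{def:gamma} whenever the signals of one agent $k$ are raised. We assume that every $\s$ has an optimal allocation consisting of such bundles. If the item values are $\gamma$-heterogeneous, this holds for unit-demand agents, for additive agents, and for agents who all value a bundle by the sum of its $h$ best items.

\begin{theorem}\label{thm:shared}
With a single coin, the following hold.
\begin{enumerate}
\item[(i)] Let the lottery give the items to independent uniform agents, and let $q=1/(\Gamma+1)$. For the submodular valuations above, $\bpoa\le\frac{e}{e-1}(\Gamma+1)$.
\item[(ii)] Let $n\ge m$, let the lottery be a uniformly random injection of items to agents, and let $q=1/(\alpha\Gamma+1)$. For $\gamma$-heterogeneous unit-demand valuations, $\bpoa\le\Gamma+\frac{e}{e-1}$.
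\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{appx:main}.

\section{Privatized Auctions: A Tight Bound}\label{sec:priv}

We turn to the simultaneous privatized second-price auctions of \cite{EFTZ}. Agent $i$ reports a signal vector $\bb_i$ and chooses the auctions in which she participates. Item $\ell$ goes to the participant with the highest privatized bid $\hat v_{j\ell}(\bb_j)$. She pays the highest privatized bid of the other participants, or $0$ if there are none. An item without participants stays unsold.

The no-overbidding condition of \cite{EFTZ} (NOB) requires, for every $i$ and $\s_i$,
\[
\E\Big[\sum_{\ell\in X_i}v_{i\ell}(\bb_i,\s_{-i})\ \Big|\ \s_i\Big]\le\E\big[v_i(X_i;\s)\mid\s_i\big].
\]

\begin{theorem}\label{thm:priv}
Consider $\gamma$-heterogeneous unit-demand settings with $n\ge m$ and $\opt\le d\cdot\tildeopt$. Under NOB, simultaneous privatized second-price auctions have $\bpoa\le(2\gamma+3)d$.

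For every $\gamma\ge1$ and $d\ge2$, their \bpoa\ under NOB is at least $d\gamma/5$. This holds even for SC valuations that are affine in the signals and strictly increasing in the agent's own signal.
\end{theorem}

The proof in \cite{EFTZ} compares the optimal owner of an item with a deviating agent, and then that agent with the winner. Each comparison costs a factor of about $\max\{\gamma,c\}$. We compare the optimal owner with the winner directly, and bring in a deviating agent only for unsold items.

\begin{lemma}\label{lem:trunc}
For all agents $i\ne j$, we have $\tilde v_{i\ell}(\s)-\hat v_{i\ell}(\s_i)\le\gamma\, v_{j\ell}(\zero_j,\s_{-j})$.
\end{lemma}

\begin{proof}
Move from $(\s_i,\zero_{-i})$ to $(\zero_j,\s_{-j})$ one agent at a time. Only signals of agents outside $\{i,j\}$ are raised, so $v_{i\ell}$ increases by at most $\gamma$ times the increase of $v_{j\ell}$. Thus $v_{i\ell}(\zero_j,\s_{-j})-\hat v_{i\ell}(\s_i)\le\gamma\, v_{j\ell}(\zero_j,\s_{-j})$. Finally, $\tilde v_{i\ell}(\s)\le v_{i\ell}(\zero_j,\s_{-j})$.
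\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:priv}]
\textbf{Upper bound.} Let $\sigma$ be a BNE satisfying NOB. Put
\[
U=\sum_iU_i(\sigma),\qquad D=\E\Big[\sum_i\sum_{\ell\in X_i}v_{i\ell}(\bb_i,\s_{-i})\Big].
\]
Both are at most $\eq(\sigma)$. Let $\tilde\mu(\s)$ be an optimal matching for the truncated values. Write $\tildeopt=\self'+\other'$, where $\self'$ collects the terms $\hat v_{i\ell}$ and $\other'$ the terms $\tilde v_{i\ell}-\hat v_{i\ell}$, over $(i,\ell)\in\tilde\mu(\s)$.

An agent \emph{goes all-in} for $\ell$ if she participates only for $\ell$ and reports truthfully. Her utility is then nonnegative. It is also at least $\hat v_{i\ell}(\s_i)-P_{i\ell}$, where now $P_{i\ell}$ is the highest privatized bid of the other participants, or $0$ if there are none.

We bound $\self'$ as in \cite{EFTZ}. Agent $i$ goes all-in for her item in $\tilde\mu(\s_i,\bt_{-i})$, and abstains if she is unmatched. Let $P_\ell$ be the winning privatized bid under $\sigma$, or $0$ for an unsold item. Then $\sum_\ell\E[P_\ell]\le D$ by monotonicity, and Lemma~\ref{lem:sample} gives $\self'\le U+D$.

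For $\other'$, let each agent $\ell\le m$ go all-in for item $\ell$. Whenever $\ell$ is unsold under $\sigma$, this deviation wins it for free. Hence
\begin{equation}\label{eq:unsold}
U\ge\E\Big[\sum_{\ell\text{ unsold}}v_{\ell\ell}(\s)\Big].
\end{equation}
Now fix an outcome of $\sigma$ and a pair $(i,\ell)\in\tilde\mu(\s)$. We bound $\tilde v_{i\ell}(\s)-\hat v_{i\ell}(\s_i)$ in three cases.
\begin{itemize}
\item If $\ell$ is unsold, it is at most $\gamma\, v_{\ell\ell}(\s)$. This is clear for $i=\ell$ and follows from Lemma~\ref{lem:trunc} otherwise.
\item If $\ell$ is sold to $j\ne i$, it is at most $\gamma\, v_{j\ell}(\bb_j,\s_{-j})$, by Lemma~\ref{lem:trunc} and monotonicity.
\item If $\ell$ is sold to $i$, it is at most $v_i(X_i;\s)$. Each agent occurs in $\tilde\mu(\s)$ at most once.
\end{itemize}
Summing and using \eqref{eq:unsold} gives $\other'\le\gamma U+\gamma D+\eq(\sigma)$. Therefore $\tildeopt\le(2\gamma+3)\eq(\sigma)$.

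\medskip\noindent
\textbf{Lower bound.} Let $G=\max\{\gamma,3\}$, $M=\lfloor(d-1)G\rfloor$ and $K=\lceil G\rceil+M$. There are one special item and $M$ ordinary items. The agents are $A,B,C$ and $K$ informants, so $n\ge m$.

Informant $k$ has a signal $x_k\in[0,1]$ about the special item. With $\bar x=\frac1K\sum_kx_k$, this item is worth
\[
2+\bar x\ \text{ to }A,\qquad \bar x\ \text{ to }B,\qquad \gamma\bar x\ \text{ to }C,\qquad \bar x+\tfrac{\gamma-1}{K}x_k\ \text{ to informant }k .
\]
Agent $B$ has a signal $y_\ell\in[0,1]$ about each ordinary item $\ell$, which is worth $y_\ell$ to everyone. All other signal spaces are $\{0\}$. These valuations are $\gamma$-heterogeneous and SC. The prior sets every $x_k$ and $y_\ell$ to $1$.

The highest value for the special item is $G$, so $\opt=G+M$. Hence $dG-1<\opt\le dG$. One of $A,C$ has truncated value at least $G-1$ for the special item, and $B$ has truncated value $1$ for an ordinary item. Thus $\tildeopt\ge G$ and $\opt\le d\cdot\tildeopt$.

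Let $A$ participate only for the special item. Let $B$ participate for all ordinary items and report $1/M$ for each. Everyone else abstains. NOB holds with equality. Agents $A$ and $B$ get their highest values, $3$ and $1$, for free. Nobody can take the special item from $A$, whose privatized bid is $2$ while all others are at most $\gamma/K\le1$. Nobody can take an ordinary item from $B$, since all other privatized bids for it are $0$. So this is a BNE with welfare $4$. As $dG\ge6$, the ratio is at least $(dG-1)/4\ge d\gamma/5$.
\end{proof}

\section{Arbitrary Mechanisms: Negative Results}\label{sec:neg}

In this section the setting is fixed first. The mechanism may then depend on the valuations and on the prior, and it need not sell the items separately.

\subsection{The Factor $\frac{e}{e-1}\gamma$ is Optimal}

We construct markets in which a few agents hold all the information and have little or no reason to share it. The mechanism then loses a factor $\gamma$ because it does not know who should get a valuable item. It loses a further $\frac{e}{e-1}$ because it does not know which items are valuable.

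\begin{theorem}\label{thm:lb}
For every $\gamma\ge1$ and $\epsilon>0$ there are two $\gamma$-heterogeneous unit-demand settings whose item values are linear in the signals. The second is SC and strictly increasing in the agent's own signal. The bound $\opt/\eq(\sigma)\ge\frac{e}{e-1}\gamma-\epsilon$ holds for
\begin{enumerate}
\item[(a)] some BNE $\sigma$ of every finite mechanism, in the first setting;
\item[(b)] some $\epsilon$-BNE $\sigma$ of every finite mechanism, in the second setting;
\item[(c)] every strategy profile $\sigma$ of every score-based mechanism, in the second setting.
\end{enumerate}
The same holds with the bound $\gamma/2$ for settings that also satisfy $n\ge m$ and $\opt\le4\,\tildeopt$.
\end{theorem}

All the settings have the following form. There are $K$ \emph{informants}, with signal spaces $[0,1]$ and signals supported on $\{0,1\}$. The other agents are \emph{receivers}, with signal spaces $\{0\}$. Each receiver $i$ has a set $I_i$ of informants. Let $N_\ell=\sum_ks_{k\ell}$, and fix $\omega\in\{0,\gamma\}$. The values are
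\[
v_{i\ell}=N_\ell+(\gamma-1)\sum_{k\in I_i}s_{k\ell}\quad\text{for receiver }i,\qquad
v_{k\ell}=\omega s_{k\ell}+\sum_{k'\ne k}s_{k'\ell}\quad\text{for informant }k.
\]
Every signal has coefficient $1$ or $\gamma$ in the value of every other agent, so the valuations are $\gamma$-heterogeneous. The first setting has $\omega=0$. The second has $\omega=\gamma$, which makes it SC. Define
\[
\blind=K(K+\gamma)+\max_{(T_i)}\ \sum_{i\text{ receiver}}\E[v_i(T_i;\s)],
\]
where the maximum is over fixed disjoint bundles. The term $K(K+\gamma)$ bounds the total value of the informants in any outcome.

\begin{lemma}\label{lem:blind}
Every finite mechanism has a profile $\sigma$ with total regret at most $2\omega K$ and $\eq(\sigma)\le\blind$. In a score-based mechanism, every profile has $\eq(\sigma)\le\blind$.
\end{lemma}

\begin{proof}
Consider the complete-information game in which each agent values a bundle $T$ at $\E[v_i(T;\s)]$. It has a mixed Nash equilibrium; this is the only use of finiteness. Let $\sigma$ play this equilibrium regardless of the signals. The allocation is independent of $\s$, so $\eq(\sigma)\le\blind$.

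Receivers observe nothing, so they have no regret. An informant's own signals change her value for any bundle by at most $\omega$, and they are independent of the others' signals and actions. So her expected utility from any action, given her signals, is within $\omega$ of its payoff in the auxiliary game. Her regret is therefore at most $2\omega$.

For a score-based mechanism, let $T_i$ be the set of items for which receiver $i$ ranks first \emph{among the receivers}. These sets are disjoint. They depend only on the receivers' actions and the mechanism's coins, so they are independent of $\s$. Since $X_i\subseteq T_i$, we get $\eq(\sigma)\le\blind$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Fix $\gamma$ and let $K\to\infty$. In both constructions below $\opt=\Omega(K^3)$, so the regret $2\gamma K$ is eventually at most $\epsilon\cdot\opt$. By Lemma~\ref{lem:blind}, it suffices to bound $\opt/\blind$.

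\medskip\noindent
\textbf{Many items.} There are $K^2$ blocks of $K^2$ items each. Every informant marks one uniformly random item in every block, all independently, and $s_{k\ell}=1$ exactly when $k$ marks $\ell$. For every informant $k$ and block $r$ there is one receiver $(k,r)$, with $I_{(k,r)}=\{k\}$. Thus there are $K^3$ receivers and $K^4$ items.

Give receiver $(k,r)$ the item that $k$ marks in block $r$, provided that no other informant marks it. This happens with probability at least $1-1/K$, so
\[
\opt\ge\gamma K^3(1-1/K).
\]

To bound $\blind$, consider a receiver with informant $k$ and a fixed bundle $T$. Writing $x^+=\max\{x,0\}$, her value is at most
\begin{equation}\label{eq:three}
\I_{\,T\text{ has a marked item}}+(\gamma-1)\sum_{\ell\in T}s_{k\ell}+\sum_{\ell\in T}(N_\ell-1)^+ .
\end{equation}
We have $\E[s_{k\ell}]=K^{-2}$ and $\E[(N_\ell-1)^+]\le\E\big[\binom{N_\ell}{2}\big]\le K^{-2}$. Over disjoint bundles, the last two terms of \eqref{eq:three} therefore contribute at most $\gamma K^2$ in expectation.

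By a union bound, one informant marks no item of $T$ with probability at least $(1-|T|/K^2)^+$. So the first term of \eqref{eq:three} has expectation at most $\phi(|T|)$, where
\[
\phi(t)=1-\big((1-t/K^2)^+\big)^K .
\]
The function $\phi$ is concave and nondecreasing, and the average bundle has at most $K$ items. Jensen's inequality gives
\[
\blind\le K^3\big(1-(1-1/K)^K\big)+\gamma K^2+K(K+\gamma)=(\alpha+o(1))K^3 .
\]
Hence $\opt/\blind\ge\gamma/\alpha-o(1)$.

\medskip\noindent
\textbf{Many agents and limited asymmetry.} There are $m=K^3$ items, and the $s_{k\ell}$ are independent and equal to $1$ with probability $1/K$. For every pair $I$ of informants there are $m$ receivers with $I_i=I$. Thus $n\ge m$.

Every value for item $\ell$ is at most $\gamma N_\ell$, so $\opt\le\gamma m$. If $N_\ell\ge1$, then $m$ receivers value $\ell$ at $\gamma$ or more. If $N_\ell\ge2$, the same is true of truncated values. With $m$ candidates each, all such items can be matched at once. Since $\Pr[N_\ell\ge1]\ge\alpha$ and $\Pr[N_\ell\ge2]\to1-2/e>1/4$, for large $K$ we get
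\[
\opt\ge\alpha\gamma m,\qquad \tildeopt\ge\gamma m/4\ge\opt/4 .
\]
A receiver's expected value for a fixed item is $1+2(\gamma-1)/K$. Hence $\blind\le(1+o(1))m$, and $\opt/\blind\ge\gamma/2$ for large $K$.
\end{proof}

Part (b) would be false for exact equilibria in these settings. A mechanism that knows the prior can ask the informants for their signals and, with high probability, match the receivers optimally according to the reports. With the remaining probability it picks a random pair $(k,\ell)$. If $k$ reported $s_{k\ell}=1$, it sells $\ell$ to her at price $\gamma/2+\sum_{k'\ne k}\E[s_{k'\ell}]$. Truthful reporting is then the unique best response.

\subsection{A Bound for Every Equilibrium}

For valuations that are not submodular in the signals, even the best equilibrium of the best mechanism can lose a factor close to $\gamma$.

\begin{theorem}\label{thm:pos}
For every $n\ge2$ and $\gamma\ge1$ there is a single-item setting with independent signals and $\gamma$-heterogeneous, $\gamma$-SC valuations, strictly increasing in the agent's own signal, in which every BNE $\sigma$ of every mechanism satisfies
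\[
\frac{\opt}{\eq(\sigma)}\ge\frac{n\gamma}{n+\gamma+2\sqrt{\gamma(n+\gamma)}}\ge\frac{\min\{n,\gamma\}}{6}.
\]
\end{theorem}

Worthless items can be added to this setting. Together with Theorem~\ref{thm:main}, this shows that the best \bpoa\ is $\Theta(\min\{n,\gamma\})$ for all $n$, $m$ and $\gamma$. The middle expression tends to $\gamma$ as $n\to\infty$, so Theorem~\ref{thm:shared}(ii) is also optimal up to an additive constant.

\begin{proof}
The signal spaces are $[0,1]$. Let $\Pi_k(\s)=\prod_{j\ne k}s_j$ and, for a small $\eta>0$,
\[
v_i(\s)=\sum_k\Pi_k(\s)+(\gamma-1)\Pi_i(\s)+\eta s_i .
\]
Suppose that raising $s_k$ increases $\sum_r\Pi_r$ by $\Delta$. Then it increases each $v_j$ with $j\ne k$ by an amount in $[\Delta,\gamma\Delta]$, and it increases $v_k$ by more than $\Delta$. So the valuations have the stated properties.

Let $\lambda=\sqrt{(n+\gamma)/\gamma}$. Each signal is independently $1$ with probability $p=1/(1+\lambda)$, and $0$ with probability $\lambda p$. Let $\be^i$ be the all-ones profile with its $i$th entry set to $0$. Ignoring the terms $\eta s_i$, the values are as follows. At $\one$, everyone has value $n+\gamma-1$. At $\be^i$, agent $i$ has value $\gamma$ and the others have value $1$. At profiles with two or more zeros, all values are $0$. In particular,
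\[
\opt\ge p^n\lambda n\gamma .
\]

Fix a mechanism and a BNE, and let $x_i(\s)$ be the probability that agent $i$ gets the item at $\s$. Neither type of agent $i$ gains by imitating the other. By independence both types face the same distribution of $\s_{-i}$, so the payments cancel when we add the two inequalities:
\[
\E_{\s_{-i}}\Big[\big(x_i(1,\s_{-i})-x_i(0,\s_{-i})\big)\big(v_i(1,\s_{-i})-v_i(0,\s_{-i})\big)\Big]\ge0 .
\]
The difference in values is $\eta+n-1$ if $\s_{-i}=\one$. It is $\eta+1$ if $\s_{-i}$ has exactly one zero, and $\eta$ otherwise. Dividing by $p^{n-1}$ and dropping nonpositive terms,
\[
(n-1)\big(x_i(\one)-x_i(\be^i)\big)+\lambda\sum_{j\ne i}x_i(\be^j)+\eta p^{1-n}\ge0 .
\]
Let $Y=\sum_ix_i(\be^i)$. Summing over $i$ and using that there is only one item,
\[
(n-1)(1-Y)+\lambda(n-Y)+n\eta p^{1-n}\ge0 .
\]
If $Y\ge1$, then $n-Y\le n-1$. So in all cases $Y\le1+\lambda+O(\eta)$, where the hidden constant depends only on $n$ and $\gamma$. Therefore
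\begin{align*}
\eq(\sigma)&\le p^n\big[n+\gamma-1+\lambda\big(n+(\gamma-1)Y\big)\big]+\eta\\
&\le p^n\big[(n+\gamma-1)(1+\lambda)+(\gamma-1)\lambda^2\big]+O(\eta).
\end{align*}
For small $\eta$ this is at most $p^n[(n+\gamma)(1+\lambda)+\gamma\lambda^2]$. Comparing with $\opt$ and substituting $\lambda$ gives the first inequality of the theorem. The second holds because the denominator is at most $3(n+\gamma)\le6\max\{n,\gamma\}$.
\end{proof}

\appendix

\section{Appendix for Section~\ref{sec:intro}}\label{appx:intro}

\begin{proof}[Proof of Proposition~\ref{prop:fpa}]
Let $\beta=1/(4m^2)$ and $p=\beta^2$. Item $\ell$ is worth $s_{1\ell}s_{2\ell}$ to every agent, and agents $3,\dots,n$ have no signals. The vector $\s_1$ is $\one$ with probability $p$ and $\zero$ otherwise. The vector $\s_2$ is $\one$ with probability $1/2$, and is each of the $m$ unit vectors with probability $1/(2m)$. Thus $\opt=p(m+1)/2$.

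Fix a BNE $\sigma$, with ties broken in a fixed order. Let $P_{1\ell}=\max_{j\ne1}b_{j\ell}$. Expected utilities are nonnegative, since bidding $0$ is free. So $\sum_\ell\E[P_{1\ell}]$ is at most the revenue, which is at most $\opt\le pm$. By Markov's inequality, some $P_{1\ell}$ reaches $\beta$ with probability at most $m\beta$. This event is independent of $\s_1$.

From now on, condition on $\s_1=\one$. By bidding $\beta$ on every item, agent $1$ gets expected utility at least $1-2m\beta$. Her value is always $0$ or $1$. So in equilibrium it is $0$ with probability at most $2m\beta$.

Let $A_\ell$ be the event that some agent $j\ge3$ beats agent $1$ on item $\ell$. It is independent of $\s_2$. If $A_\ell$ occurs and $\s_2$ is the $\ell$th unit vector, then agent $1$ has value $0$. These joint events are disjoint, so
\[
\frac1{2m}\sum_\ell\Pr[A_\ell]\le2m\beta,\qquad\text{that is,}\qquad\sum_\ell\Pr[A_\ell]\le1 .
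\]
Hence agents $3,\dots,n$ win at most one item in expectation, and agents $1$ and $2$ have value at most $1$ each. When $\s_1=\zero$ the welfare is $0$. Therefore $\eq(\sigma)\le3p=\frac{6}{m+1}\opt$.
\end{proof}

The proof works for every bid set that contains $0$ and $\beta$. This includes finite bid sets, for which a BNE always exists.

\section{Appendix for Section~\ref{sec:main}}\label{appx:main}

We use a standard property of a submodular function $f$ on a set $T$. Order $T$, and let $a_\ell$ be the marginal value of $\ell$ with respect to all its predecessors. Then
\begin{equation}\label{eq:marg}
f(W)\ge f(\emptyset)+\sum_{\ell\in W}a_\ell\quad\text{for all }W\subseteq T,\text{ with equality for }W=T.
\end{equation}
Suppose that $W$ contains each element of $T$ with probability $1/n$. Taking expectations in \eqref{eq:marg} gives the following inequality from \cite{FMV}:
\begin{equation}\label{eq:fmv}
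\E[f(W)]\ge\big(1-\tfrac1n\big)f(\emptyset)+\tfrac1nf(T).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:shared}]
Let $O(\s)$ be an optimal allocation consisting of $\gamma$-heterogeneous bundles. For unit-demand agents we take a matching. Define
\[
\self=\E\Big[\sum_iv_i\big(O_i(\s);(\s_i,\zero_{-i})\big)\Big],\qquad\other=\opt-\self .
\]
Bids matter only when the items are auctioned. So a BNE of the mechanism is a BNE of plain simultaneous first-price auctions. Its welfare is $qA+(1-q)L$, where $A$ is the expected welfare of those auctions and $L$ is that of the lottery.

\medskip\noindent
\textbf{The auctions.} We show that $A\ge\alpha\cdot\self$, by the argument of \cite{ST}. Agent $i$ samples $T_i=O_i(\s_i,\bt_{-i})$. She computes the marginal values $a_\ell\ge0$ of $v_i(\cdot\,;(\s_i,\zero_{-i}))$ on $T_i$. She bids $z_\ell\sim Z(a_\ell)$ on each $\ell\in T_i$, and $0$ elsewhere. By monotonicity, \eqref{eq:marg} and \eqref{eq:st}, her expected utility is at least
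\[
\sum_{\ell\in T_i}(\alpha a_\ell-P_{i\ell})=\alpha\, v_i\big(T_i;(\s_i,\zero_{-i})\big)-\sum_{\ell\in T_i}P_{i\ell}.
\]
By Lemma~\ref{lem:sample}, the equilibrium utilities sum to at least $\alpha\cdot\self-\sum_\ell\E[P_\ell]$. The subtracted term is the revenue, so $A\ge\alpha\cdot\self$.

\medskip\noindent
\textbf{The lottery in (i).} Fix $\s$, and write $O_i=O_i(\s)$. Agent $j$ receives a set $R$ that contains each item independently with probability $1/n$. Discard the items outside $\bigcup_iO_i$. Then, for one $i$ at a time, replace $R\cap O_i$ by a set that is $O_i$ with probability $1/n$ and empty otherwise. By \eqref{eq:fmv}, applied conditionally on the other parts, no replacement increases her expected value. The resulting set is worth at least as much as the best $O_i$ included in it. Lemma~\ref{lem:max} with $t=1$ now gives
\[
\E_R[v_j(R;\s)]\ge\frac\alpha n\sum_iv_j(O_i;\s).
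\]
The proof of Lemma~\ref{lem:spread} applies unchanged to the functions $v_j(O_i;\cdot)$, and gives
\[
\frac1n\sum_jv_j(O_i;\s)\ge\frac{v_i(O_i;\s)-v_i(O_i;(\s_i,\zero_{-i}))}{\Gamma}.
\]
Hence $L\ge\alpha\cdot\other/\Gamma$. For $q=1/(\Gamma+1)$, the welfare is at least $\frac{\alpha}{\Gamma+1}(\self+\other)$.

\medskip\noindent
\textbf{The lottery in (ii).} Each item goes to a uniformly random agent, and no agent gets two items. So $L=\E\big[\sum_\ell\frac1n\sum_jv_{j\ell}(\s)\big]\ge\other/\Gamma$, by Lemma~\ref{lem:spread}. For $q=1/(\alpha\Gamma+1)$, both $q\alpha$ and $(1-q)/\Gamma$ equal $1/(\Gamma+1/\alpha)$. The welfare is therefore at least $\opt/(\Gamma+1/\alpha)$.
\end{proof}

\end{document}
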